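\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\CE{{\mathcal{E}}}
\def\CF{{\mathcal{F}}}
\def\CM{{\mathcal{M}}}
\def\CR{{\mathcal{R}}}
\def\bN{{\mathbb N}}
\def\bZ{{\mathbb Z}}
\def\Proj{\operatorname{Proj}\nolimits}
\def\Rad{\operatorname{Rad}\nolimits}
\def\stmod{\operatorname{\mathbf{stmod}}\nolimits}
\def\Stmod{\operatorname{\mathbf{StMod}}\nolimits}
\def\HHH{\operatorname{H}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\End{\operatorname{End}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\Homul{\operatorname{\underline{Hom}}\nolimits}
\def\Endul{\operatorname{\underline{End}}\nolimits}

\title[Idempotent modules and finite generation]
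{Idempotent modules, power series and finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $kG = k[t_1, \dots, t_r]/(t_1^p, \dots, t_r^p)$, where $k$ has
characteristic $p>0$, and let $\CE$ be the idempotent module at the
closed point determined by a flat map $\alpha: k[t]/(t^p) \to kG$.
Carlson proved that the stable homomorphisms from $\CE$ to a module $M$
form a finitely generated module over the stable endomorphism ring of
$\CE$ whenever $\alpha^*(M)$ is compact. We give a short proof. A ring
$S$ of power series in $r-1$ variables acts on $\CE$, and linear algebra
exhibits the stable homomorphisms as a subquotient of a free $S$-module
of rank $2^{r-1}b$, where $b$ is the number of nonprojective Jordan
blocks of $\alpha^*(M)$. No calculation of the endomorphism ring is
needed.
\end{abstract}

\maketitle

\section{Introduction and notation}

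Let $k$ be any field of characteristic $p>0$, and let $G$ be a finite
group scheme over $k$ whose group algebra is
$kG = k[t_1, \dots, t_r]/(t_1^p, \dots, t_r^p)$. An elementary abelian
$p$-group is one example, but we place no condition on the coproduct.
Write $A = k[t]/(t^p)$. A $\pi$-point $\alpha: A \to kG$ defined over $k$
determines a closed point $V$ of $V_G(k) = \Proj \HHH^*(G,k)$, and with
it a Rickard idempotent module $\CE_V$. This notation is fixed for the
whole paper.

The local supports of Carlson \cite{Cloc} rest on a finiteness theorem
\cite[Theorem 6.9]{Cloc}. It says that if $M$ is a $kG$-module with
support $V$ and $\alpha^*(M)$ is compact in the stable category of $A$,
then $\Homul_{kG}(\CE_V, M)$ is finitely generated over
$\Endul_{kG}(\CE_V)$. His proof begins by calculating this ring. It then
assigns degrees and leading terms to stable maps, compares composition
with cup product for a suitable Hopf structure, and lifts generators of
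a module of leading terms by an infinite process of approximation.

Here we obtain the theorem from two observations. A map $\CE_V \to M$ is
given by its values on a list of generators. First, by subtracting a map
that factors through a free module, we can move all of these values into
fixed complements of $\alpha(t)M$ and $\alpha(t)^{p-1}M$. Second, a map
of this reduced form is determined by a bounded number of coordinates of
each value. Those coordinates are the coefficients of finitely many
power series, and the theorem follows because a power series ring is
noetherian. The two observations are Lemmas \ref{lem:onto} and
\ref{lem:into}. The description of $\CE_V$ that they require is proved
in Section \ref{sec:idem}, so that no result of \cite{Cloc} or
\cite{Cneg} is assumed.

Much more general theorems are now known. Benson, Iyengar, Krause and
Pevtsova \cite{BIKP2} show, for any finite group and any point of
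$V_G(k)$, that compactness along a $\pi$-point characterizes the locally
dualizable modules. Finite generation is deduced by means of Matlis
duality and the calculation of the endomorphism ring by Benson and
Greenlees \cite{BG}; see \cite[Corollary 3.3]{BIKP3}. Maillard and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{MS} prove a finiteness theorem for
dualizable torsion objects in noetherian tensor triangulated categories,
using Koszul objects and derived complete modules. Our argument is
confined to the setting of Carlson's theorem, where it needs neither
duality nor derived completion.

Several ideas are borrowed. The module constructed in Section
\ref{sec:idem} is, up to signs, the one found by Carlson (see
\cite{Cneg} and \cite[Theorem 5.1]{Cloc}), presented as a cokernel. The
variables of the power series ring are the cohomology operators of
Gulliksen \cite{Gul} and Eisenbud \cite{Eis}. The reduction of maps is
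modeled on the homological perturbation lemma (see \cite{Cra}), although
we do not invoke that lemma, and the inspection of a lowest nonzero
value in Lemma \ref{lem:into} comes from Carlson's leading terms.

For the standard facts about cohomology and varieties of modules, the
reader may consult \cite{Ben}.

\section{Background}

We write $\Stmod(kG)$ for the stable category of all $kG$-modules and
$\stmod(kG)$ for that of the finitely generated ones. Their morphisms,
denoted $\Homul_{kG}$, are homomorphisms modulo those that factor
through a projective module. An object is compact precisely when it is
stably isomorphic to a finite dimensional module. The point $V$ is the
radical of the kernel of $\alpha^*: \HHH^*(G,k) \to \Ext_A^*(k,k)$. Let
$\CM_V \subseteq \stmod(kG)$ consist of the modules whose variety is
contained in $\{V\}$, and let $\CM_V^\oplus$ be the localizing
subcategory of $\Stmod(kG)$ that it generates.

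Two general results serve to recognize $\CE_V$, and they have no other
role in the proof.
\begin{enumerate}
\item[(a)] There is a triangle $\CE_V \to k \to \CF_V \to
\Omega^{-1}(\CE_V)$ with $\CE_V$ in $\CM_V^\oplus$ and
$\Homul_{kG}(L, \CF_V) = 0$ for all $L$ in $\CM_V$. These two conditions
determine it up to isomorphism \cite{R}. This is the definition of
$\CE_V$.
\item[(b)] A finitely generated module with variety $\{V\}$ generates
$\CM_V$ as a thick tensor ideal. This is a case of the classification in
\cite{BCR}; see \cite{FP, BIKP} for finite group schemes over arbitrary
fields.
\end{enumerate}

Put $Z = \alpha(t)$ and $n = r-1$. Flatness of $\alpha$ is equivalent to
$Z \notin \Rad^2(kG)$ (see \cite[Section 6]{Cvar}). So we may choose
$X_1, \dots, X_n$ in $\Rad(kG)$ that, together with $Z$, give a basis of
$\Rad(kG)/\Rad^2(kG)$. These elements generate $kG$ and have $p$th power
zero. Comparing dimensions gives an isomorphism of algebras
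\[
kG \cong kH \otimes A, \qquad
kH = k[X_1, \dots, X_n]/(X_1^p, \dots, X_n^p),
\]
in which we identify $A$ with its image $k[Z]/(Z^p)$.

\begin{lemma} \label{lem:local}
The module $B = kG/(Z)$ is in $\CM_V$. If $N$ is a $kG$-module that is
projective over $A$, then $\Homul_{kG}(L,N) = 0$ for all $L$ in $\CM_V$.
\end{lemma}

\begin{proof}
As $k$ is the only simple module, the variety of $B = kG \otimes_A k$ is
defined by the annihilator of $\Ext^*_{kG}(B,k) \cong \Ext^*_A(k,k)$.
That annihilator is the kernel of $\alpha^*$, so the variety is $\{V\}$.
For the same reason every thick subcategory of $\stmod(kG)$ is a tensor
ideal, and by (b), $B$ generates $\CM_V$ as a thick subcategory. It
remains to note that
$\Homul_{kG}(\Omega^j(B), N) \cong \Homul_A(\Omega^j(k), N) = 0$ for all
$j \in \bZ$.
\end{proof}

\section{The idempotent module} \label{sec:idem}

For $j \in \bZ$, let $\nu(j) = 1$ if $j$ is odd and $\nu(j) = p-1$ if
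$j$ is even. Let $T$ be the exact complex with $T_j = A$ for all
$j \in \bZ$, in which $T_j \to T_{j-1}$ is multiplication by
$Z^{\nu(j)}$.

Let $\varepsilon: P \to k$ be the free $kH$-resolution obtained by
tensoring together the usual periodic resolutions of $k$ over the
algebras $k[X_i]/(X_i^p)$. It has a basis of elements $e_a$, for
$a \in \bN^n$, with $e_a$ in degree $|a| = a_1 + \dots + a_n$. If
$u_1, \dots, u_n$ are the unit vectors, then
\begin{equation} \label{eq:P}
\partial e_a = \sum_{i=1}^n (-1)^{a_1 + \dots + a_{i-1}}
X_i^{\nu(a_i)} e_{a-u_i}.
\end{equation}
Here $\bN$ includes $0$, and we set $e_a = 0$ whenever $a$ has a negative
entry.

Now let $Q = P \otimes_k T$, a complex over $kH \otimes A = kG$ with
terms $Q_j = \bigoplus_{m \geq 0} P_m \otimes T_{j-m}$. Every $Q_j$ is
free on the elements $e_a \otimes 1$, which we again call $e_a$, and the
differential $d_j: Q_j \to Q_{j-1}$ is given by
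\begin{equation} \label{eq:Q}
d_j(e_a) = \partial e_a + (-1)^{|a|} Z^{\nu(|a|+j)} e_a.
\end{equation}
Define $E = Q_0/d_1(Q_1)$.

\begin{prop} \label{prop:model}
The module $E$ is isomorphic to $\CE_V$ in $\Stmod(kG)$.
\end{prop}

\begin{proof}
We check the two conditions in (a). Let $E_m$ be the cokernel of $d_1$
in the subcomplex $P_{\leq m} \otimes T$, with $E_{-1} = 0$. The
successive quotients $P_m \otimes T$ of these subcomplexes are exact, so
there are exact sequences
\[
0 \longrightarrow E_{m-1} \longrightarrow E_m \longrightarrow
P_m \otimes A/(Z^{\nu(m+1)}) \longrightarrow 0.
\]
The right hand term is a finite sum of copies of $B$ or of
$kG/(Z^{p-1}) \cong \Omega(B)$. Hence each $E_m$ is in $\CM_V$. Their
union is $E$, and the usual exact sequence
$0 \to \bigoplus E_m \to \bigoplus E_m \to E \to 0$ shows that $E$ is in
$\CM_V^\oplus$.

The chain map $\varepsilon \otimes 1: Q \to T$ induces a surjective
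$kG$-homomorphism $E \to k$. Let $K$ be its kernel, so that we have a
triangle $E \to k \to \Omega^{-1}(K) \to \Omega^{-1}(E)$. As a complex
of vector spaces, $P = ke_0 \oplus P'$, where $P' = \ker \varepsilon$ is
contractible. So over $A$ we have $Q = T \oplus (P' \otimes T)$, and $K$
is the cokernel of $d_1$ in $P' \otimes T$. This is a contractible
complex of free $A$-modules, and therefore $K$ is projective over $A$.
By Lemma \ref{lem:local},
$\Homul_{kG}(L, \Omega^{-1}(K)) \cong \Homul_{kG}(\Omega(L), K) = 0$ for
all $L$ in $\CM_V$.
\end{proof}

From here on we take $\CE_V = E$. Let $S = k[[x_1, \dots, x_n]]$.

\begin{lemma} \label{lem:action}
There is a homomorphism of $k$-algebras $S \to \End_{kG}(\CE_V)$ under
which $s = \sum_{c \in \bN^n} s_c x^c$ acts by
\begin{equation} \label{eq:S}
s(e_a) = \sum_{c} s_c\, e_{a-2c}.
\end{equation}
\end{lemma}

\begin{proof}
The sum is finite, so the formula defines a $kG$-linear action of $S$ on
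each free module $Q_j$. The coefficients in \eqref{eq:P} and
\eqref{eq:Q} depend only on the parities of the entries of $a$. Hence
the action commutes with the differential and passes to $\CE_V$.
\end{proof}

\section{Finite generation} \label{sec:fingen}

Let $M$ be a $kG$-module. A homomorphism $\CE_V \to M$ is the same as a
homomorphism $f: Q_0 \to M$ with $fd_1 = 0$. By \eqref{eq:Q}, this
condition reads
\begin{equation} \label{eq:hom}
Z^{\nu(|a|+1)} f(e_a) = (-1)^{|a|+1} f(\partial e_a)
\qquad \text{for all } a \in \bN^n.
\end{equation}
The ring $S$ acts on such maps, and on their stable classes, by
composition. Both of the lemmas below depend on the fact that
$\partial e_a$ involves only the $e_c$ with $|c| < |a|$.

Choose vector subspaces $U_0$ and $U_1$ of $M$ such that
\[
M = U_i \oplus Z^{\nu(i)} M.
\]
All subscripts $i$ of this kind are read modulo $2$.

\begin{defi}
A homomorphism $f: \CE_V \to M$ is reduced if $f(e_a) \in U_{|a|}$ for
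all $a$. Let $\CR$ be the set of reduced homomorphisms.
\end{defi}

Since $|a-2c|$ and $|a|$ have the same parity, \eqref{eq:S} shows that
$\CR$ is an $S$-submodule of $\Hom_{kG}(\CE_V, M)$.

\begin{lemma} \label{lem:onto}
The natural map $\CR \to \Homul_{kG}(\CE_V, M)$ is surjective.
\end{lemma}

\begin{proof}
Let $f: \CE_V \to M$ be given. For any homomorphism $g: Q_{-1} \to M$,
the composition $gd_0$ defines a map $\CE_V \to M$ that factors through
the free module $Q_{-1}$, and
\[
(f - gd_0)(e_a) = \bigl(f(e_a) - g(\partial e_a)\bigr)
- (-1)^{|a|} Z^{\nu(|a|)} g(e_a).
\]
We choose the values $g(e_a)$ by induction on $|a|$. The term in
parentheses on the right is already determined by the earlier choices.
Because $M = U_{|a|} + Z^{\nu(|a|)}M$, we can choose $g(e_a)$ so that
the right side lies in $U_{|a|}$. Then $f - gd_0$ is reduced and has the
same stable class as $f$.
\end{proof}

\begin{lemma} \label{lem:into}
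Suppose that $\alpha^*(M)$ is stably isomorphic to a direct sum of $b$
nonprojective cyclic $A$-modules, with $b$ finite. Then $\CR$ is
isomorphic to a submodule of a free $S$-module of rank $2^n b$.
\end{lemma}

\begin{proof}
Let $N_i = \{u \in U_i \mid Z^{\nu(i+1)}u = 0\}$. This space maps
injectively to
\[
\{m \in M \mid Z^{\nu(i+1)}m = 0\}/Z^{\nu(i)}M \ \cong \
\Homul_A(\Omega^i(k), \alpha^*(M)),
\]
which has dimension $b$, since each nonprojective cyclic summand
contributes one dimension. So for $i = 0,1$ we can choose a linear map
$\rho_i: U_i \to k^b$ that is injective on $N_i$. Define
\[
\Phi: \CR \longrightarrow k[[y_1, \dots, y_n]]^b, \qquad
\Phi(f) = \sum_{a \in \bN^n} \rho_{|a|}(f(e_a))\, y^a.
\]
Let $S$ act on the target by the substitution $x_j \mapsto y_j^2$. The
target is then free of rank $2^n b$, and $\Phi$ is $S$-linear by
\eqref{eq:S}.

Suppose that $f \in \CR$ is not zero. Choose $a$ with $f(e_a) \neq 0$
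and $|a|$ as small as possible. Then $f(\partial e_a) = 0$, so
$f(e_a) \in N_{|a|}$ by \eqref{eq:hom}. It follows that the coefficient
of $y^a$ in $\Phi(f)$ is not zero. Thus $\Phi$ is injective.
\end{proof}

The two lemmas give Carlson's theorem. No hypothesis on the support of
$M$ is required.

\begin{thm} \label{thm:main}
Let $kG = k[t_1, \dots, t_r]/(t_1^p, \dots, t_r^p)$, and let $V$ be the
closed point of a $\pi$-point $\alpha: A \to kG$ defined over $k$.
Suppose that $M$ is a $kG$-module such that $\alpha^*(M)$ is compact in
$\Stmod(A)$. Then $\Homul_{kG}(\CE_V, M)$ is a finitely generated
$\Endul_{kG}(\CE_V)$-module. More precisely, over
$S = k[[x_1, \dots, x_{r-1}]]$ it is a subquotient of a free module of
rank $2^{r-1}b$, where $b$ is the number of nonprojective Jordan blocks
of $\alpha^*(M)$.
\end{thm}

\begin{proof}
Compactness of $\alpha^*(M)$ is the hypothesis of Lemma \ref{lem:into}.
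That lemma and Lemma \ref{lem:onto} prove the last assertion. The ring
$S$ is noetherian \cite[Theorem 3.3]{Mat}, so $\Homul_{kG}(\CE_V, M)$ is
finitely generated over $S$. As $S$ acts by way of the homomorphism
$S \to \Endul_{kG}(\CE_V)$ given by Lemma \ref{lem:action}, the same
elements generate it over $\Endul_{kG}(\CE_V)$.
\end{proof}

\begin{rem}
The rank in the theorem cannot be lowered. The complex $Q$ is exact,
being the union of the exact complexes $P_{\leq m} \otimes T$, so it is
a complete resolution of $\CE_V$. Its differentials have coefficients in
$\Rad(kG)$. Hence for the trivial module $M = k^b$ we get
$\Homul_{kG}(\CE_V, M) = \Hom_{kG}(Q_0, M)$, which is free of rank
$2^{r-1}b$ over $S$.

We may also take $M = \CE_V$, for which $b = 1$ by the proof of
Proposition \ref{prop:model}. The theorem then shows that
$\Endul_{kG}(\CE_V)$ is a finitely generated $S$-module, in agreement
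with the calculations in \cite{BG} and \cite{Cloc}.
\end{rem}

\end{document}
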